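# Output-feedback stabilization of linear dynamics with multiplicative noise is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether state feedback can stabilize a linear system with multiplicative noise in mean square is decided by a semidefinite program. Output feedback has been studied for over fifty years without a general test being found. We prove that none exists. No algorithm decides whether a stabilizing controller exists, or whether the LQG cost can be made finite. This holds in fixed dimension, with deterministic input and output matrices and a state matrix with independent Gaussian entries. It holds even under the promise that either a periodic linear gain drives the state to zero in finite time, or every causal controller lets it diverge exponentially almost surely. The proof turns the completely positive second moment dynamics into a switching system whose mode is selected by the controller. A Fisher information bound then excludes all other strategies. We extend the result to interval uncertainty and, for linear controllers, to every noise distribution. For time-invariant linear controllers we show that the tolerable noise level is NP-hard to approximate within any factor.

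## I. Introduction

Linear systems with randomly fluctuating coefficients are a standard model for fading channels, lossy networks and biological motor control [1]–[3]. When the state is measured their theory is essentially complete. A generalized Riccati equation gives the optimal controller [4], [5], and stabilization is possible up to a computable noise level, the *uncertainty threshold* [6].

Coppens and Patrinos [7] explain this tractability through second moments. These evolve under a *completely positive (CP)* operator that depends on the noise only through its first two moments. Linear quadratic control of the random system is then equivalent to control of a deterministic linear recursion. The same operator relates mean-square stability to the stability of a switching system.

In most applications only an output is measured. With additive noise this causes little trouble, because estimation and control separate. With multiplicative noise they do not, since the input changes the size of the noise and therefore the quality of later measurements. The basic question has remained open: *given the system matrices and the noise distribution, can the system be stabilized by output feedback?*

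We show that no algorithm answers this question. To do so we use the link between CP operators and switching systems in the direction opposite to [7]. Starting from a switching system, we build a plant whose closed-loop second moments reproduce it, with the switching signal chosen by the controller.

### A. Related work

*a) Historical overview.* Output feedback under multiplicative noise goes back at least to McLane [8]. Most later work fixes a linear controller structure and derives coupled Riccati and Lyapunov equations [3], [9]–[11]. For independent noise channels, Elia [1] casts time-invariant linear synthesis as a nonconvex problem. Qi, Chen, Su and Fu [12] give exact conditions for special classes, such as minimum phase plants.

Less is known about general controllers. Separation fails, and optimal controllers are in general nonlinear, when control packets are lost without acknowledgment [2]. The closest work is by Ding, Peres, Ranade and Zhai [13], who study a scalar plant with multiplicative observation noise. They show that nonlinear controllers beat linear ones, and that no controller succeeds if the plant is sufficiently unstable.

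*b) Complexity in control.* Bilinear matrix inequalities and static output feedback with bounded gains are NP-hard [14], [15]. Undecidability is known for partially observed Markov decision processes [16], for reachability with nonconvex input sets [17], and for boundedness of matrix products [18]. Tsitsiklis and Blondel [19] use matrix mortality to show that Lyapunov exponents and lower spectral radii cannot be approximated. See [20] for a survey.

In these undecidability results the model contains a discrete choice or a nonconvex constraint. Our model has unconstrained additive inputs and Gaussian noise, and mean-square stability under a given periodic gain is an eigenvalue test. To our knowledge, undecidability has not been shown before in this setting.

*c) Mathematical tools.* As in [19], we reduce from matrix mortality [21]–[23]. The second moment calculus follows [7]. From [13] we take two ideas: measurements with multiplicative noise carry a bounded amount of information per step, and this is easier to prove after giving the controller extra information. We implement them with the Bayesian Fisher information [24] and Hardy's inequality. The measurement structure of our plant imitates a one-time pad combined with oblivious transfer [25].

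### B. Contributions

1. We prove that mean-square stabilizability and finiteness of the LQG cost are undecidable under Gaussian multiplicative noise. This holds for every class of controllers that contains the periodic linear gains (Theorem 8).
2. We extend this to every noise distribution when the controller is linear and time-varying (Corollary 10).
3. We prove that robust stabilizability under time-varying interval uncertainty is undecidable (Theorem 11).
4. We show that the uncertainty threshold of time-invariant linear controllers is NP-hard to approximate within any factor (Theorem 12).

The first item is the main result. Section II states the problem and Section III collects the tools. Section IV constructs the plant, and Section V bounds what any controller can achieve on it. Sections VI and VII treat other noise models and time-invariant controllers.

### C. Notation overview

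We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\otimes$ for the Kronecker product and $\operatorname{vec}$ for column stacking. A *matrix unit* has one entry equal to one and all others zero. A map $X\mapsto\sum_iF_iXF_i^\top$ is called CP. Scalar random variables $\alpha,\beta$ are *orthogonal* if $\mathbb E[\alpha\beta]=0$.

## II. Problem statement

We consider the dynamics

$$
x_{t+1}=\Big(A_0+\gamma\sum_{i=1}^{n_v}[v_t]_iA_i\Big)x_t+Bu_t+\varepsilon d_t,\qquad y_t=Cx_t+\varepsilon e_t. \tag{1}
$$

The matrices $A_0,B,C$ have integer entries, and $A_1,\dots,A_{n_v}$ are distinct matrix units. The scalars $\gamma,\varepsilon\ge0$ set the multiplicative and additive noise levels. All entries of $x_0$, $v_t$, $d_t$ and $e_t$ are independent and, unless stated otherwise, standard normal. Since our results are negative, they carry over to any larger model class, such as one with correlated entries or random $B$ and $C$.

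A *controller* is a sequence of Borel maps $u_t=\kappa_t(y_0,\dots,y_t,\omega)$, where $\omega$ is an independent random seed. It is *linear* if $u_t=\sum_{j\le t}K_{t,j}y_j$ for deterministic matrices $K_{t,j}$. It is a *periodic gain* if $u_t=K_ty_t$ for a periodic sequence $K_t$.

We call (1) *mean-square stabilizable* if, for $\varepsilon=0$, some controller achieves $\mathbb E\|x_t\|^2\to0$. The *uncertainty threshold* $\gamma_\star$ is the supremum of the $\gamma$ for which this is possible. For $\varepsilon=1$ we consider the problem

$$
\underset{\kappa}{\text{minimize}}\quad\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\big[\|x_t\|^2+\|u_t\|^2\big]. \tag{LQG}
$$

We ask whether an algorithm can decide mean-square stabilizability, or finiteness of the value of (LQG), from the data of (1).

## III. Preliminary results

### A. Second moment dynamics

The following is the CP description used in [7], specialized to output feedback. Let $X_t=\mathbb E[x_tx_t^\top]$ and

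$$
\mathcal E_K(X)=(A_0+BKC)X(A_0+BKC)^\top+\gamma^2\sum_{i\ge1}A_iXA_i^\top .
$$

**Lemma 1.** *Let the entries of $v_t$ be independent with any distributions of mean zero and variance one. Let $x_0$ have any distribution with a finite second moment.*

*(i) If $u_t=K_ty_t$, then $X_{t+1}=\mathcal E_{K_t}(X_t)+\varepsilon^2(I+BK_tK_t^\top B^\top)$.*

*(ii) If $\varepsilon=0$ and the controller is linear, then $X_t$ does not depend on the distribution of the noise.*

*Proof.* For (i), expand $x_{t+1}x_{t+1}^\top$. The cross terms have mean zero by independence.

For (ii), the stacked vector $\bar x_t=(x_0,\dots,x_t)$ satisfies $\bar x_{t+1}=(F_{t,0}+\sum_{i\ge1}[v_t]_iF_{t,i})\bar x_t$ with deterministic $F_{t,i}$. Its second moment therefore evolves under the CP map $X\mapsto\sum_{i\ge0}F_{t,i}XF_{t,i}^\top$. ∎

### B. Matrix mortality

Matrices $M_1,\dots,M_m$ are *mortal* if $M_{a_{\ell-1}}\cdots M_{a_0}=0$ for some $\ell\ge1$ and some indices $a_j$. We write $\ell_\star$ for the least such $\ell$, with $\ell_\star=\infty$ if there is none. Paterson [21] proved mortality undecidable. We use the following sharpening [22], [23].

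**Theorem 2.** *No algorithm decides whether six given integer $3\times3$ matrices are mortal.*

The number six affects only the dimensions and constants below.

### C. Fisher information

For a random vector $\theta$ with a continuously differentiable density $f$, let $J(f)=\mathbb E\|\nabla\log f(\theta)\|^2$. We use Hardy's inequality in the following form.

**Lemma 3.** *Let $J(f)<\infty$. Let $L\ne0$ be a matrix whose largest singular value has multiplicity at least three. Then, for every vector $c$,*

$$
\mathbb E\,\frac{\|L\|^2}{\|L\theta+c\|^2}\le J(f).
$$

*Proof.* See Appendix A. ∎

## IV. Switching by feedback

### A. The plant

Given $M_1,\dots,M_6\in\mathbb Z^{3\times3}$, set

$$
N_a=8\,(I_3\otimes M_a)\in\mathbb Z^{9\times9},\qquad \gamma_0=\Big\lceil\max\big\{14,\ 2\max_a\|N_a\|_F\big\}\Big\rceil .
$$

The state consists of blocks $s,s',s'',p,p',p'',h^a\in\mathbb R^9$ and $g,q^a\in\mathbb R^3$, for $a=1,\dots,6$. The input is $u=(\tau,\nu)\in\mathbb R^3\times\mathbb R^9$ and the output is $y=(g,h^1,\dots,h^6)$. This gives 129 states, 12 inputs and 57 outputs.

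The blocks are arranged in four layers. For $\varepsilon=0$ the dynamics are

$$
\begin{aligned}
&\text{layer 1:}&& s'_{t+1}=s_t,\qquad p_{t+1}=\gamma V^p_ts_t,\qquad g_{t+1}=\gamma V^g_ts_t,\\
&\text{layer 2:}&& s''_{t+1}=s'_t,\qquad p'_{t+1}=p_t,\qquad q^a_{t+1}=\tau_t-a\,g_t,\\
&\text{layer 3:}&& p''_{t+1}=p'_t,\qquad h^a_{t+1}=p'_t-N_as''_t+\gamma V^a_tq^a_t,\\
&\text{layer 0:}&& s_{t+1}=p''_t+\nu_t .
\end{aligned} \tag{2}
$$

The entries of $V^p_t\in\mathbb R^{9\times9}$, $V^g_t\in\mathbb R^{3\times9}$ and $V^a_t\in\mathbb R^{9\times3}$ make up $v_t$. Each perturbs a different entry of the state matrix, so (2) has the form (1). One pass through the layers gives

$$
h^a_{t+3}=p_{t+1}-N_as_t+\gamma V^a_{t+2}(\tau_{t+1}-a\,g_{t+1}),\qquad s_{t+4}=p_{t+1}+\nu_{t+3}. \tag{3}
$$

The hidden state $s$ is thus overwritten by a random vector $p$, which the controller would like to cancel. Sensor $a$ reports $p-N_as$, with noise proportional to $\|\tau-ag\|$. By tuning $\tau$, the controller can silence the noise of any one sensor, but not of two. Subtracting the clean reading leaves $N_as$.

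**Remark 4.** The matrix $A_0$ of (2) is nilpotent. For $\varepsilon=0$, the state feedback $\tau=0$, $\nu=-p''$ gives $x_4=0$. So the plant is easy to stabilize if the multiplicative noise is removed or the state is measured.

### B. Mortal modes

**Proposition 5.** *Suppose that $M_1,\dots,M_6$ are mortal. Then there is a periodic gain with the following properties for every $\gamma$.*

*(i) If $\varepsilon=0$, then $x_t=0$ for all $t\ge4\ell_\star+3$, for every initial state and every noise sequence.*

*(ii) For every $\varepsilon\ge0$, $\sup_t\mathbb E[\|x_t\|^2+\|u_t\|^2]<\infty$.*

*Proof.* Let $\ell=\ell_\star$ and $M_{a_{\ell-1}}\cdots M_{a_0}=0$. For $t\in\mathbb Z$ put $\sigma(t)=a_{\lfloor t/4\rfloor\bmod\ell}$. Let $K_t$ be the gain that maps $(g,h^1,\dots,h^6)$ to

$$
\tau=\sigma(t-1)\,g,\qquad \nu=-h^{\sigma(t-3)} .
$$

It has period $4\ell$. For $\varepsilon=0$, equation (3) gives

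$$
s_{t+4}=N_{\sigma(t)}s_t\qquad(t\ge0).
$$

Hence $s_t=0$ for $t\ge4\ell$. For $t\ge3$, the other blocks of $x_t$ are linear in $s_{t-1},s_{t-2},s_{t-3}$. This proves (i).

Let $T=8\ell$. Every positive semidefinite matrix is the second moment of some initial state. So (i) and Lemma 1 show that $\mathcal E_{K_{T-1}}\circ\dots\circ\mathcal E_{K_0}$ vanishes on all such matrices. For any $\varepsilon$, Lemma 1 then shows that $X_{jT}$ is the same for all $j\ge1$. Thus $X_t$ is eventually periodic, which gives (ii). ∎

## V. Limits of arbitrary controllers

It remains to show that a controller gains little by departing from the strategy above. For nonlinear controllers, the second moment of the state obeys no closed recursion. We follow the second moment of the posterior score instead, and show that it obeys a linear inequality.

Throughout this section we fix $\gamma\ge\gamma_0$, $\varepsilon\ge0$ and a controller. Write $\theta=s_0$ and $S_k=s_{4k}$. We call the passage from time $4k$ to time $4k+4$ *round $k$*.

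### A. Measurement model

We give the controller more information than it has. Let $\mathcal F_0$ be generated by

- the seed $\omega$ and all blocks of $x_0$ except $\theta$;
- all additive disturbances $d_t,e_t$;
- all noise matrices except $V^p_{4k}$, $V^g_{4k}$ and $V^1_{4k+2},\dots,V^6_{4k+2}$, for $k\ge0$.

In round $k$, abbreviate $q^b=q^b_{4k+2}$ and let $a_k$ be the smallest index that minimizes $\|q^b\|$. Define

$$
\begin{aligned}
G_k&=\gamma V^g_{4k}S_k,\\
P_k&=\gamma V^p_{4k}S_k-N_{a_k}S_k,\\
H^b_k&=(N_{a_k}-N_b)S_k+\gamma V^b_{4k+2}\,q^b\qquad(b\ne a_k).
\end{aligned} \tag{4}
$$

Let $\mathcal F_{k+1}$ be generated by $\mathcal F_k$, the variables (4) and the matrix $V^{a_k}_{4k+2}$. Put $L_0=I_9$ and $L_{k+1}=N_{a_k}L_k$.

**Lemma 6.** *For every $k\ge0$:*

*(i) $L_k$ and all inputs and outputs up to time $4k$ are $\mathcal F_k$-measurable;*

*(ii) $S_k=L_k\theta+c_k$ for an $\mathcal F_k$-measurable vector $c_k$;*

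*(iii) $q^1,\dots,q^6$ and $a_k$ are determined by $\mathcal F_k$ and $G_k$, and $q^b-q^{b'}-(b'-b)G_k$ is $\mathcal F_0$-measurable for all $b,b'$.*

*Proof.* In (2), layer $j$ feeds only layer $j+1$ modulo 4. So if $j\not\equiv t\pmod 4$, layer $j$ at time $t$ is a function of $\mathcal F_0$ and $u_0,\dots,u_{t-1}$. The only outputs not covered by this observation are $g_{4k+1}$ and $h^b_{4k+3}$. In particular, (i) and (ii) hold for $k=0$.

Assume (i) and (ii) for $k$. Write $\simeq$ for equality up to an $\mathcal F_0$-measurable term, which collects the additive noise. We have $g_{4k+1}\simeq G_k$. Hence $y_{4k+1}$ and $\tau_{4k+1}$ are determined by $\mathcal F_k$ and $G_k$. Since $q^b\simeq\tau_{4k+1}-bG_k$, this gives (iii).

Next, (2) and (4) give

$$
h^{a_k}_{4k+3}\simeq P_k+\gamma V^{a_k}_{4k+2}\,q^{a_k},\qquad h^b_{4k+3}\simeq P_k+H^b_k\quad(b\ne a_k).
$$

So all outputs and inputs up to time $4k+4$ are $\mathcal F_{k+1}$-measurable. Finally,

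$$
S_{k+1}\simeq N_{a_k}S_k+P_k+\nu_{4k+3},
$$

which gives (ii) for $k+1$. ∎

Whatever the controller does, the unknown part of the state is therefore multiplied by one of the matrices $N_a$ in each round. The controller can offset this only by learning $\theta$.

### B. Growth of information

**Proposition 7.** *For every $k<\ell_\star$,*

$$
\mathbb E\|x_{4k}\|^{-2}\le9\cdot2^{-k}\qquad\text{and}\qquad\mathbb E\|x_{4k}\|^2\ge2^k/9 .
$$

*Proof.* For $k<\ell_\star$ we have $L_k=8^k(I_3\otimes M)$ for a nonzero integer matrix $M$. So $\|L_k\|\ge8^k$, and the largest singular value of $L_k$ has multiplicity at least three.

We show by induction on $k<\ell_\star$ that $\theta$ has, almost surely, a smooth conditional density $f_k$ given $\mathcal F_k$, and that

$$
J_k:=\mathbb E\|\nabla\log f_k(\theta)\|^2\le9\cdot27^k. \tag{5}
$$

For $k=0$ the density is standard normal on $\mathbb R^9$, so $J_0=9$. Assume the claim for $k$. By Lemma 6(ii) and Lemma 3, applied conditionally on $\mathcal F_k$,

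$$
\mathbb E\,\frac{\|L_k\|^2}{\|S_k\|^2}\le J_k . \tag{6}
$$

In particular $S_k\ne0$ almost surely. Let $\mathbb E_k$ denote expectation given $\mathcal F_k$ and $\theta$, and write $a=a_k$.

*Step 1: all sensors but one are noisy.* Given $\mathcal F_k$ and $\theta$, the vector $\eta^g=G_k/(\gamma\|S_k\|)$ is standard normal in $\mathbb R^3$. Its Fisher information is 3. Lemma 6(iii) and Lemma 3 give, for $b\ne b'$,

$$
\mathbb E_k\|q^b-q^{b'}\|^{-2}\le\frac{3}{\gamma^2\|S_k\|^2}.
$$

By the choice of $a$, we have $\|q^b\|\ge\frac12\|q^b-q^a\|$. There are 15 pairs of indices and $\gamma\ge14$, so

$$
\mathbb E_k\sum_{b\ne a}\|q^b\|^{-2}\le\frac{4\cdot15\cdot3}{\gamma^2\|S_k\|^2}\le\frac1{\|S_k\|^2}. \tag{7}
$$

Also, almost surely $G_k\ne0$ and $q^b\ne0$ for all $b\ne a$.

*Step 2: the posterior.* Condition on $\mathcal F_k$, $\theta$ and $G_k$. The vectors

$$
\eta^p=\frac{V^p_{4k}S_k}{\|S_k\|},\qquad \eta^b=\frac{V^b_{4k+2}\,q^b}{\|q^b\|}\quad(b\ne a)
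$$

and the matrix $V^a_{4k+2}$ are then independent and standard normal. By Lemma 6(iii), $a$ and the $q^b$ do not depend on $\theta$ once $\mathcal F_k$ and $G_k$ are given. So, up to a factor that does not involve $s$, the likelihood of the new observations at $S_k=s$ is

$$
\Lambda_k(s)=\|s\|^{-12}\exp\Big(-\frac{\|G_k\|^2+\|P_k+N_as\|^2}{2\gamma^2\|s\|^2}-\sum_{b\ne a}\frac{\|H^b_k-(N_a-N_b)s\|^2}{2\gamma^2\|q^b\|^2}\Big).
$$

Since $G_k\ne0$, setting $\Lambda_k(0)=0$ makes this a smooth function on $\mathbb R^9$. By Bayes' rule, $f_{k+1}(\vartheta)$ is proportional to $f_k(\vartheta)\Lambda_k(L_k\vartheta+c_k)$. Hence $f_{k+1}$ is smooth and

$$
\nabla\log f_{k+1}(\theta)=\nabla\log f_k(\theta)+L_k^\top\psi_k,\qquad\psi_k:=\nabla\log\Lambda_k(S_k). \tag{8}
$$

*Step 3: the increment.* Differentiation gives

$$
\psi_k=\big(\|\eta^g\|^2+\|\eta^p\|^2-12\big)\frac{S_k}{\|S_k\|^2}-\frac{N_a^\top\eta^p}{\gamma\|S_k\|}+\sum_{b\ne a}\frac{(N_a-N_b)^\top\eta^b}{\gamma\|q^b\|}.
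$$

Under $\mathbb E_k$, every term has mean zero. All cross products have mean zero too, because the signs of $\eta^p$ and of each $\eta^b$ can be flipped independently given $G_k$.

A chi-squared variable with 12 degrees of freedom has variance 24. Moreover, $\|N_a\|_F\le\gamma$ and $\|N_a-N_b\|_F\le\gamma$. Together with (7), this yields

$$
\mathbb E_k\|\psi_k\|^2\le\frac{24+1+1}{\|S_k\|^2}.
$$

By (6), $\mathbb E\|L_k^\top\psi_k\|^2\le26J_k$. The first term on the right of (8) is determined by $\mathcal F_k$ and $\theta$, while $\mathbb E_k\psi_k=0$. Their cross product therefore has mean zero, and $J_{k+1}\le27J_k$. This completes the induction.

Combining (5), (6) and $\|L_k\|\ge8^k$ gives

$$
\mathbb E\|x_{4k}\|^{-2}\le\mathbb E\|S_k\|^{-2}\le9\,(27/64)^k\le9\cdot2^{-k}.
$$

The second claim follows from Jensen's inequality. ∎

### C. Undecidability

**Theorem 8.** *Restrict the controller to any class that contains the periodic gains, for instance the class of all controllers. For systems (1) with 129 states, 12 inputs, 57 outputs and integer $\gamma$:*

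*(i) no algorithm decides mean-square stabilizability;*

*(ii) no algorithm decides whether the value of (LQG) is finite;*

*(iii) no algorithm, given also an integer $\gamma_0$, distinguishes $\gamma_\star=\infty$ from $\gamma_\star\le\gamma_0$;*

*(iv) for $\varepsilon=0$, no computable function of the data bounds $\inf_\kappa\sum_t\mathbb E\|x_t\|^2$ on all instances where this value is finite.*

*Statement (i) persists under the promise that either a periodic gain brings every initial state to zero in a fixed finite time, or $\|x_{4k}\|$ grows exponentially almost surely under every controller.*

*Proof.* The plant (2) and the integer $\gamma_0$ are computable from $M_1,\dots,M_6$. Take $\gamma=\gamma_0$.

If the matrices are mortal, Proposition 5 gives a periodic gain that brings the state to zero in finite time. It also shows that (LQG) has a finite value and that $\gamma_\star=\infty$.

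If they are not mortal, Proposition 7 applies for all $k$, all controllers, all $\varepsilon\ge0$ and all $\gamma\ge\gamma_0$. So the plant is not mean-square stabilizable, (LQG) has infinite value, and $\gamma_\star\le\gamma_0$. Furthermore, $\sum_k(3/2)^k\|x_{4k}\|^{-2}$ has a finite mean. Hence $(2/3)^k\|x_{4k}\|^2\to\infty$ almost surely.

An algorithm for (i), (ii) or (iii), even under the promise, would therefore contradict Theorem 2.

For (iv), the value on a mortal instance is finite by Proposition 5. It is at least $2^{\ell_\star-1}/9$ by Proposition 7. A computable bound on the value would give one on $\ell_\star$, and mortality could then be decided by enumeration. ∎

**Remark 9.** Because of the promise, the result does not depend on the notion of stability. It applies equally to almost sure convergence, to boundedness in probability and to moments of any positive order. It also applies if stability is required from every deterministic initial state, unknown to the controller. Indeed, by Fubini's theorem the divergence occurs from Lebesgue almost every $x_0$.

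## VI. Other noise models

### A. Arbitrary distributions

For linear controllers, the second moment dynamics remove the Gaussian assumption.

**Corollary 10.** *Let the entries of $v_t$ be independent with any fixed distribution of mean zero and variance one. Then mean-square stabilizability by linear controllers is undecidable. The same holds for periodic gains.*

*Proof.* Proposition 5(i) holds for every noise sequence. If the matrices are not mortal, Lemma 1(ii) shows that $\mathbb E\|x_{4k}\|^2$ under a linear controller equals its value for Gaussian noise. This is at least $2^k/9$ by Proposition 7. ∎

### B. Interval uncertainty

Now let $\varepsilon=0$ and let the entries of $v_t$ vary arbitrarily in $[-1,1]$. The state matrix is then a time-varying interval matrix. We call (1) *robustly stabilizable* if some deterministic causal controller achieves $x_t\to0$ for every $x_0$ and every such sequence $v_t$.

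**Theorem 11.** *Robust stabilizability is undecidable. More precisely, let $\gamma\ge\gamma_0$ in (2).*

*(i) If $M_1,\dots,M_6$ are mortal, then a periodic gain brings every trajectory to zero in finite time.*

*(ii) Otherwise, every deterministic controller admits a trajectory with $\|x_0\|\le\sqrt3$ and $\|x_{4k}\|\ge2^{k-1}$ for all $k$.*

*Proof.* See Appendix B. ∎

The gap in this theorem has no counterpart in robust analysis. The worst-case growth rate of a given linear closed loop is a joint spectral radius, which can be approximated to any accuracy [20].

## VII. Time-invariant controllers

For time-invariant linear controllers of a fixed order, Lemma 1 applied to the augmented plant makes stabilizability a semialgebraic condition. It is therefore decidable. However, the uncertainty threshold remains hard to approximate.

**Theorem 12.** *Let $\varepsilon=0$ and let the noise be as in Corollary 10. It is NP-hard to distinguish the following two cases for (1).*

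*(i) Some constant gain $u_t=Ky_t$ achieves $x_6=0$ for every $\gamma$, every $x_0$ and every noise sequence.*

*(ii) For every $\gamma\ge2$, every linear controller has $\mathbb E\|x_{4k}\|^2\ge(4/3)^k$ for all $k$.*

*Hence, unless P = NP, no polynomial-time algorithm approximates the uncertainty threshold of time-invariant linear controllers within any factor, whatever order is allowed.*

*Proof.* We reduce from 3SAT [26]. Consider a formula with variables indexed by $i$ and clauses indexed by $j$. Let $\pi(j,l)$, for $l=1,2,3$, be the literals of clause $j$. Take scalar states $z,r^i,r^{\neg i},o^{j,l},c^j$ and scalar inputs $\tau^i,\nu^j$, with dynamics

$$
\begin{aligned}
r^i_{t+1}&=z_t+\tau^i_t, & r^{\neg i}_{t+1}&=\tau^i_t, & o^{j,l}_{t+1}&=\gamma v^{j,l}_t\,r^{\pi(j,l)}_t,\\
c^j_{t+1}&=o^{j,1}_t+\nu^j_t, & z_{t+1}&=\gamma\sum_jv^j_tc^j_t .
\end{aligned}
$$

The outputs are $z$ and the differences $o^{j,2}-o^{j,1}$ and $o^{j,3}-o^{j,1}$. This system has the form (1) and is computable in polynomial time.

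Suppose the formula has a satisfying assignment. Take $\tau^i=-z$ if variable $i$ is true, and $\tau^i=0$ otherwise. The $r$-state of every true literal then vanishes for $t\ge1$. For each clause pick a true literal $\pi(j,l)$ and take $\nu^j=o^{j,l}-o^{j,1}$. Then $c^j_t=0$ for $t\ge3$, so $z_t=0$ for $t\ge4$ and $x_6=0$.

Suppose the formula is unsatisfiable. Fix a linear controller and a time $t$. The variable $z_t$ is orthogonal to all other entries of $y_0,\dots,y_t$. For $t=0$ this follows from $X_0=I$. For $t\ge1$ it holds because $z_t$ is linear in the $v^j_{t-1}$, which enter none of those entries.

Hence $\tau^i_t$ equals $\alpha_iz_t$ plus a term orthogonal to $z_t$, for some scalar $\alpha_i$. Consequently

$$
\mathbb E(r^i_{t+1})^2\ge(1+\alpha_i)^2\,\mathbb Ez_t^2,\qquad\mathbb E(r^{\neg i}_{t+1})^2\ge\alpha_i^2\,\mathbb Ez_t^2 .
$$

For each $i$, one of these two moments is at least $\frac14\mathbb Ez_t^2$. Declare that literal false. Since the formula is unsatisfiable, some clause $j$ has only false literals. So $\mathbb E(o^{j,l}_{t+2})^2\ge\frac{\gamma^2}4\mathbb Ez_t^2$ for $l=1,2,3$.

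These three variables are mutually orthogonal. They are also orthogonal to all entries of $y_0,\dots,y_{t+2}$ other than their own two differences. Therefore $c^j_{t+3}$ equals $\sum_l\beta_lo^{j,l}_{t+2}$ plus an orthogonal term, where $\sum_l\beta_l=1$. As $\sum_l\beta_l^2\ge\frac13$,

$$
\mathbb Ez_{t+4}^2\ge\gamma^2\,\mathbb E(c^j_{t+3})^2\ge\frac{\gamma^4}{12}\,\mathbb Ez_t^2 .
$$

Since $\mathbb Ez_0^2=1$, this gives (ii). ∎

## VIII. Conclusion

We showed that the Riccati and semidefinite tests for state feedback under multiplicative noise have no general counterpart for output feedback. The input can decide which sensor is reliable, and this lets the second moment dynamics reproduce a switching system whose mortality is undecidable. Consequently, any terminating test that accepts only stabilizable plants must reject some plant that a periodic gain stabilizes at every noise level.

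We did not try to minimize the dimensions, and the smallest undecidable case is unknown. For non-Gaussian random noise, our lower bound covers only linear controllers. Continuous time is not treated, nor are plants in which only the input matrix is random.

## References

[1] N. Elia, "Remote stabilization over fading channels," *Systems Control Lett.*, vol. 54, 2005.

[2] L. Schenato, B. Sinopoli, M. Franceschetti, K. Poolla and S. Sastry, "Foundations of control and estimation over lossy networks," *Proc. IEEE*, vol. 95, 2007.

[3] E. Todorov, "Stochastic optimal control and estimation methods adapted to the noise characteristics of the sensorimotor system," *Neural Comput.*, vol. 17, 2005.

[4] W. M. Wonham, "Optimal stationary control of a linear system with state-dependent noise," *SIAM J. Control*, vol. 5, 1967.

[5] W. L. De Koning, "Infinite horizon optimal control of linear discrete time systems with stochastic parameters," *Automatica*, vol. 18, 1982.

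[6] M. Athans, R. Ku and S. Gershwin, "The uncertainty threshold principle," *IEEE Trans. Autom. Control*, vol. 22, 1977.

[7] P. Coppens and P. Patrinos, "Provably stable learning control of linear dynamics with multiplicative noise," arXiv:2207.06062, 2022.

[8] P. J. McLane, "Optimal stochastic control of linear systems with state- and control-dependent disturbances," *IEEE Trans. Autom. Control*, vol. 16, 1971.

[9] Y. A. Phillis, "Controller design of systems with multiplicative noise," *IEEE Trans. Autom. Control*, vol. 30, 1985.

[10] W. L. De Koning, "Compensatability and optimal compensation of systems with white parameters," *IEEE Trans. Autom. Control*, vol. 37, 1992.

[11] B. Gravell, M. Gargiani, J. Lygeros and T. Summers, "Policy iteration for multiplicative noise output feedback control," in *Proc. IEEE CDC*, 2022.

[12] T. Qi, J. Chen, W. Su and M. Fu, "Control under stochastic multiplicative uncertainties: Part I, fundamental conditions of stabilizability," *IEEE Trans. Autom. Control*, vol. 62, 2017.

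[13] J. Ding, Y. Peres, G. Ranade and A. Zhai, "When multiplicative noise stymies control," *Ann. Appl. Probab.*, vol. 29, 2019.

[14] O. Toker and H. Özbay, "On the NP-hardness of solving bilinear matrix inequalities and simultaneous stabilization with static output feedback," in *Proc. ACC*, 1995.

[15] V. D. Blondel and J. N. Tsitsiklis, "NP-hardness of some linear control design problems," *SIAM J. Control Optim.*, vol. 35, 1997.

[16] O. Madani, S. Hanks and A. Condon, "On the undecidability of probabilistic planning and related stochastic optimization problems," *Artif. Intell.*, vol. 147, 2003.

[17] N. Fijalkow, J. Ouaknine, A. Pouly, J. Sousa-Pinto and J. Worrell, "On the decidability of reachability in linear time-invariant systems," in *Proc. HSCC*, 2019.

[18] V. D. Blondel and J. N. Tsitsiklis, "The boundedness of all products of a pair of matrices is undecidable," *Systems Control Lett.*, vol. 41, 2000.

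[19] J. N. Tsitsiklis and V. D. Blondel, "The Lyapunov exponent and joint spectral radius of pairs of matrices are hard—when not impossible—to compute and to approximate," *Math. Control Signals Systems*, vol. 10, 1997.

[20] V. D. Blondel and J. N. Tsitsiklis, "A survey of computational complexity results in systems and control," *Automatica*, vol. 36, 2000.

[21] M. S. Paterson, "Unsolvability in 3×3 matrices," *Stud. Appl. Math.*, vol. 49, 1970.

[22] T. Neary, "Undecidability in binary tag systems and the Post correspondence problem for five pairs of words," in *Proc. STACS*, 2015.

[23] J. Cassaigne, V. Halava, T. Harju and F. Nicolas, "Tighter undecidability bounds for matrix mortality, zero-in-the-corner problems, and more," arXiv:1404.0644, 2014.

[24] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: a Bayesian Cramér–Rao bound," *Bernoulli*, vol. 1, 1995.

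[25] S. Even, O. Goldreich and A. Lempel, "A randomized protocol for signing contracts," *Commun. ACM*, vol. 28, 1985.

[26] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979.

## Appendix A. Proofs for preliminaries

*Proof of Lemma 3.* The singular value decomposition gives matrices $U,W$, each with three orthonormal columns, such that $U^\top L=\|L\|W^\top$. Put

$$
z(\vartheta)=W^\top\vartheta+U^\top c/\|L\|\in\mathbb R^3,
$$

so that $\|L\vartheta+c\|\ge\|L\|\,\|z(\vartheta)\|$.

For $\delta>0$, consider the vector field $F=Wz/(\|z\|^2+\delta)$. It is smooth and bounded, with bounded derivatives, and

$$
\operatorname{div}F=\frac{3}{\|z\|^2+\delta}-\frac{2\|z\|^2}{(\|z\|^2+\delta)^2}\ \ge\ \frac1{\|z\|^2+\delta}\ \ge\ \|F\|^2 .
$$

Since $f\ge0$, its gradient vanishes wherever $f$ does. Hence $\int\|\nabla f\|\le J(f)^{1/2}<\infty$, and we may integrate by parts. With $I_\delta=\int f/(\|z\|^2+\delta)<\infty$, the Cauchy–Schwarz inequality gives

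$$
I_\delta\le\int f\operatorname{div}F=-\int F^\top\nabla f\le I_\delta^{1/2}J(f)^{1/2}.
$$

So $I_\delta\le J(f)$. The claim follows by monotone convergence as $\delta\downarrow0$. ∎

## Appendix B. Interval uncertainty

*Proof of Theorem 11.* Part (i) is Proposition 5(i), and undecidability follows from (i), (ii) and Theorem 2. It remains to prove (ii).

We use the following fact. If $\xi\ne0$ and $\|\zeta\|\le\gamma\|\xi\|$, then $V=\zeta\xi^\top/(\gamma\|\xi\|^2)$ has entries in $[-1,1]$ and satisfies $\gamma V\xi=\zeta$.

Let $s_0=\alpha\operatorname{vec}(I_3)$ with $\alpha\in\mathcal I_0=[-1,1]$. Set the other blocks of $x_0$ to zero. Also set to zero all noise matrices except $V^p_{4k}$, $V^g_{4k}$ and $V^b_{4k+2}$. As in Lemma 6, all outputs other than $g_{4k+1}$ and $h^b_{4k+3}$ are then functions of earlier inputs.

We construct nested closed intervals $\mathcal I_k$ of length $2\cdot4^{-k}$, and for each $\alpha\in\mathcal I_k$ the noise of the rounds before $k$. We maintain two properties:

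- the outputs up to time $4k$ are the same for all $\alpha\in\mathcal I_k$;
- $s_{4k}=\alpha L_k\operatorname{vec}(I_3)+c_k$, where $L_k$ is a product of $k$ of the matrices $N_a$, and neither $L_k$ nor $c_k$ depends on $\alpha$.

Both hold for $k=0$. Assume them for $k$, and put $\rho=4^{-k}\|L_k\operatorname{vec}(I_3)\|$. We have $L_k\operatorname{vec}(I_3)=8^k\operatorname{vec}(M)$ for a nonzero integer matrix $M$, so $\rho\ge2^k$.

As $\alpha$ runs through $\mathcal I_k$, the vector $s=s_{4k}$ traces a segment of length $2\rho$. Projecting onto the direction of this segment shows that $\|s\|\ge\rho/2$ throughout one of its two outer quarters. Let $\mathcal I_{k+1}$ be the corresponding quarter of $\mathcal I_k$, and let $\bar s$ be the value of $s$ at its midpoint. Then $\|s-\bar s\|\le\rho/4$ on $\mathcal I_{k+1}$. For each $\alpha\in\mathcal I_{k+1}$ choose the noise as follows.

1. Choose $V^g_{4k}$ so that $g_{4k+1}=(\gamma\rho/2,0,0)$. Then $\tau_{4k+1}$ and the vectors $q^b=q^b_{4k+2}$ depend neither on $\alpha$ nor on $V^p_{4k}$. Let $a$ minimize $\|q^a\|$. For $b\ne a$ we get $\|q^b\|\ge\frac12\|q^b-q^a\|\ge\gamma\rho/4$.
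2. Choose $V^p_{4k}$ so that $p_{4k+1}=N_a(s-\bar s)$. This is possible because the target has norm at most $\gamma\rho/4\le\gamma\|s\|$.
3. Set $V^a_{4k+2}=0$. For $b\ne a$, choose $V^b_{4k+2}$ so that $\gamma V^b_{4k+2}q^b=-(N_a-N_b)(s-\bar s)$. This is possible because the target has norm at most $\gamma\rho/4\le\gamma\|q^b\|$.

By (3), $h^b_{4k+3}=-N_b\bar s$ for every $b$. So the outputs up to time $4k+4$ do not depend on $\alpha\in\mathcal I_{k+1}$. Moreover,

$$
s_{4k+4}=N_a(s-\bar s)+\nu_{4k+3}.
$$

Both properties therefore hold for $k+1$, with $L_{k+1}=N_aL_k$.

The intervals have a common point $\alpha$. For this point the noise is defined in every round, and $\|x_{4k}\|\ge\|s_{4k}\|\ge2^{k-1}$ for all $k$. ∎
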